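\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\jb}[1]{\langle #1\rangle}
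\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Almost sure global well-posedness for NLW on domains]
{Almost sure global well-posedness for defocusing nonlinear wave equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the defocusing nonlinear wave equation with power $p$ and Dirichlet boundary condition on an arbitrary smooth bounded domain of $\R^d$, where $d=3$ and $3<p\le5$, or $d=2$ and $p>3$. We prove almost sure global existence and uniqueness for Gaussian data of regularity $s>\frac23\cdot\frac{p-3}{p-1}$. This covers the energy-critical quintic equation for $s>\frac13$, and in two dimensions it goes below the scaling regularity for every power. The proof uses probabilistic perturbation theory, with two new ingredients. The first is an energy bound, which rests on the near orthogonality of a Gaussian free wave to the radiation emitted from any set of small perimeter. The second is a bound on the Strichartz norm of the quintic flow in terms of the energy alone, which answers a question of Kalantarov, Savostianov, and Zelik.
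\end{abstract}

\maketitle

\section{Introduction}

\subsection{Defocusing wave equations on bounded domains}

Let $D\subset\R^d$ be a bounded connected open set with $C^\infty$ boundary. We study the nonlinear wave equation (NLW)
\begin{equation}\label{NLW}
\begin{cases}
\dt^2u-\Delta u+F(u)=0 & \text{in }\R\times D,\\
u=0 & \text{on }\R\times\pa D,\\
(u,\dt u)|_{t=0}=(\phi_0,\phi_1),
\end{cases}
\end{equation}
where $u$ is real-valued, $F(u)=|u|^{p-1}u$, and
\begin{equation}\label{range}
d=2,\ \ 3<p<\infty,\qquad\text{or}\qquad d=3,\ \ 3<p\le5.
\end{equation}
The conserved energy is
\[
E(u,\dt u)=\int_D\frac12(\dt u)^2+\frac12|\nabla u|^2+\frac1{p+1}|u|^{p+1}\,dx,
\]
and the scaling regularity is $s_c=\frac d2-\frac2{p-1}$. The case $(d,p)=(3,5)$ is energy-critical. For this case, Burq, Lebeau, and Planchon \cite{BLP} proved global well-posedness in $H^1_0(D)\times L^2(D)$. Below the regularity $s_c$, deterministic well-posedness fails in general; see \cite{CCT,BT1}. Our goal is to construct global solutions with large random data in this supercritical regime, with no assumption on the shape of $D$.

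Our starting point is the method that Pocovnicu \cite{Poc} introduced for the energy-critical equation on $\R^4$ and $\R^5$. One writes $u=z+v$, where $z$ is the free wave with the random data, so that
\begin{equation}\label{veq}
\dt^2v-\Delta v+F(v+z)=0.
\end{equation}
On short time intervals $z$ is small in Strichartz norms, and \eqref{veq} is a perturbation of the deterministic equation. Two inputs then give global existence.
\begin{itemize}
\item[(a)] A bound on the Strichartz norm of deterministic solutions that depends only on their energy. By perturbation, this gives a ``good'' local theory for \eqref{veq}, whose time of existence depends on the data only through their norm.
\item[(b)] A probabilistic a priori bound on the energy of $v$.
\end{itemize}
Each input presents an obstacle in our setting.

For the quintic equation, (a) is known on $\R^3$ \cite{BG,Nak,Tao} and on compact manifolds without boundary \cite{Lau}. Profile decompositions are available outside obstacles under geometric assumptions \cite{GG,LL}. On a bounded domain, the argument of \cite{BLP} shows that the Strichartz norm of each solution is finite, but it gives no bound in terms of the energy. The existence of such a bound was raised as a question in \cite{KSZ}; see also \cite{SZ}. To our knowledge, it has remained open.

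As for (b), the Gronwall argument of \cite{BT3,Poc} requires $p\le3$. Oh and Pocovnicu \cite{OP1} reached $p=5$ by an integration by parts in time. For general $p$ their argument needs $s>\frac{p-3}{p-1}$; see \cite{SX,Lat}. In two dimensions this number is exactly $s_c$, so that the argument gives no supercritical result for any $p>3$.

\subsection{Randomization}

Let $\{e_n\}_{n\ge1}$ be a real orthonormal basis of Dirichlet eigenfunctions, with $-\Delta e_n=\ld_n^2e_n$ and $\ld_n>0$. We denote by $H^s_D$ the space with norm $(\sum_n\ld_n^{2s}|\langle f,e_n\rangle|^2)^{1/2}$, and we set $\cH^s=H^s_D\times H^{s-1}_D$. In particular, $\cH^1=H^1_0(D)\times L^2(D)$.

Let $g_n,g_n'$ be independent standard real Gaussian variables on a probability space $(\Omega,\mathcal F,P)$. Given $s>0$ and real numbers $a_n,b_n$ such that
\begin{equation}\label{coef}
|a_n|+|b_n|\le C_0\,\ld_n^{-s-\frac d2},
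\end{equation}
we define
\begin{equation}\label{data}
(u_0^\omega,u_1^\omega)=\Big(\sum_n a_ng_n(\omega)e_n,\ \sum_n\ld_nb_ng_n'(\omega)e_n\Big).
\end{equation}
The constant $C_0$ is arbitrary. By Weyl's law, these data lie in $\cH^\sigma$ for all $\sigma<s$, almost surely. In the model case $a_n=b_n=\ld_n^{-s-d/2}$, they almost surely do not lie in $\cH^s$. We write $z=z^\omega$ for the solution of the linear Dirichlet problem with the data \eqref{data}.

\subsection{Main results}

We set
\[
s_*=\frac23\cdot\frac{p-3}{p-1},\qquad X(I)=L^p\big(I;L^{2p}(D)\big),\qquad \vec v=(v,\dt v).
\]

\begin{theorem}[Almost sure global well-posedness]\label{main}
Assume \eqref{range}, and let $(u_0^\omega,u_1^\omega)$ be given by \eqref{coef} and \eqref{data} with $s>s_*$. There is a set $\Omega_0\subset\Omega$ of probability one such that the following holds for every $\omega\in\Omega_0$ and every $(v_0,v_1)\in\cH^1$.

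\smallskip\noindent
{\rm(i)} Equation \eqref{NLW} with data $(u_0^\omega+v_0,u_1^\omega+v_1)$ has a unique global solution in the class
\[
u=z^\omega+v,\qquad \vec v\in C(\R;\cH^1),\qquad v\in L^p_{\rm loc}\big(\R;L^{2p}(D)\big).
\]

\noindent
{\rm(ii)} For every $T>0$,
\[
\sup_{|t|\le T}E(\vec v(t))\le C(\omega,T)\big(1+E(v_0,v_1)\big).
\]

\noindent
{\rm(iii)} The function $\vec v\in C([-T,T];\cH^1)$ depends continuously on $(v_0,v_1)$. It is also the limit in this space, as $N\to\infty$ dyadically, of the functions obtained by restricting the sums in \eqref{data} to $\ld_n<N$.
\end{theorem}

For the quintic equation in three dimensions, $s_c=1$ and the condition is $s>\frac13$. In two dimensions the condition is $s>\frac23s_c$. Thus $s\ge\frac23$ suffices there for all powers, although $s_c\to1$ as $p\to\infty$.

The next theorem is deterministic and supplies (a).

\begin{theorem}[Uniform space-time bound]\label{ES}
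Let $d=3$ and $p=5$. There is $C=C(D)$ such that every solution of \eqref{NLW} with data in $\cH^1$ and energy at most $E$, where $E\ge1$, satisfies
\[
\|u\|_{L^5([0,1];L^{10}(D))}\le\exp\big(CE^{50}\big).
\]
\end{theorem}

Here and below, deterministic solutions are those of \cite{BLP}, recalled in Proposition \ref{known}. The form of the bound that is relevant to \cite{KSZ,SZ} includes a source term.

\begin{corollary}\label{forced}
Let $d=3$, $p=5$, and $g\in L^1([0,1];L^2(D))$. The Dirichlet problem for $\dt^2u-\Delta u+u^5=g$ with data in $\cH^1$ has a unique solution in $X([0,1])$. Its norm in this space is bounded by a function of $\|\vec u(0)\|_{\cH^1}+\|g\|_{L^1L^2}$.
\end{corollary}

Let us describe how we obtain (b). Denote by $z_N$ the part of $z$ at frequency $N$. It has amplitude about $N^{-s}$, and it changes the energy $E$ of $v$ by about
\begin{equation}\label{incr}
\iint F(u)\,\dt z_N\,dx\,dt.
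\end{equation}
On the set $\{|v|\le A\}$, an integration by parts in time bounds this by $N^{-s}A^{(p-3)/2}E$. On the set $\{|v|>A\}$, H\"older's inequality gives $N^{1-s}A^{-1}E$. Optimizing in $A$ leads to the threshold $\frac{p-3}{p-1}$.

We improve the second bound by using the equation. The integral \eqref{incr} is the energy pairing of $z_N$ with the wave radiated by the source $F(u)$, and that wave has energy $O(E)$. The set $\{|v|>A\}$ has space-time perimeter $O(A^{-(p+3)/2}E)$. At frequency $N$, a source supported there can only radiate into a subspace of relative dimension about $A^{-(p+3)/2}E$. A Gaussian vector has a small projection on such a subspace. The subspace depends on $z_N$, but there are few enough candidates for a union bound. This replaces $A^{-1}$ by $A^{-(p+3)/4}$ and leads to $s_*$. The radiation from $\{|v|>A\}$ need not have bounded energy by itself, and Proposition \ref{decor} is formulated so that only the total radiation has to be controlled.

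A union bound over sparse supports is a familiar device in compressed sensing; see \cite{BDDW}. The integration by parts at low amplitude comes from \cite{OP1}. The proof of Theorem \ref{ES} uses the dilation identity as in \cite{SS,BS} and treats the boundary term as in \cite{BLP}. It then selects many concentration scales around one point, in the spirit of \cite{Bo,Nak,Tao}.

\begin{remark}
We do not claim that $s_*$ or the exponent $50$ is optimal. We use both the Gaussian law and the pointwise condition \eqref{coef}. In this respect Theorem \ref{main} is more restrictive than the results of \cite{OP1,OP2,SX} in flat geometry, where an arbitrary element of $\cH^s$ is randomized.
\end{remark}

\subsection{Earlier results on NLW with random data}

Burq and Tzvetkov \cite{BT1} developed the local theory for the cubic equation on three-dimensional manifolds. On the unit ball, invariant measures give global solutions for radial data and $p<5$; see \cite{BT2,BB}. In two dimensions, the Gibbs measure has been used for the Wick ordered equation, whose solutions are distributions \cite{OT}.

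Without an invariant measure, the cubic equation on $\T^3$ was treated in \cite{BT3}, and the powers $3<p<5$ on $\R^3$ and $\T^3$ in \cite{LM,SX}. The quintic equation was treated on $\R^3$ and $\T^3$ for $s>\frac12$ in \cite{OP1,OP2}. For radial data on $\R^3$ with a radial randomization, Bringmann \cite{Br} reached $s>0$. We are not aware of an earlier global result with large data below the energy space for the quintic equation on a bounded domain.

\subsection{Notations}

We write $\Box=\dt^2-\Delta$, $\pa=(\dt,\nabla)$, and $\jb y=1+|y|$. Functions on $D$ are extended by zero unless stated otherwise. Linear equations carry the Dirichlet condition, and solutions are understood through Duhamel's formula. Implicit constants may depend on $D$ and $p$. We use the following two published results.

\begin{proposition}\label{known}
Let $d=3$.

\noindent
{\rm(i) (Blair, Smith, and Sogge \cite{BSS})} If $|I|\le1$ and $t_0\in I$, then
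\begin{equation}\label{Str}
\|\vec u\|_{L^\infty_I\cH^1}+\|u\|_{L^4_IL^{12}}+\|u\|_{L^5_IL^{10}}
\lesssim\|\vec u(t_0)\|_{\cH^1}+\|\Box u\|_{L^1_IL^2}.
\end{equation}

\noindent
{\rm(ii) (Burq, Lebeau, and Planchon \cite{BLP})} If $p=5$ and the data lie in $\cH^1$, then \eqref{NLW} has a unique global solution with $\vec u\in C(\R;\cH^1)$ and $u\in L^5_{\rm loc}(\R;L^{10})$. Its energy is conserved.
\end{proposition}

By \eqref{Str} when $d=3$, and by Sobolev's inequality when $d=2$, we have
\begin{equation}\label{StrX}
\|\vec u\|_{L^\infty_I\cH^1}+|I|^{-\theta}\|u\|_{X(I)}\le C_1\big(\|\vec u(t_0)\|_{\cH^1}+\|\Box u\|_{L^1_IL^2}\big)
\end{equation}
for $|I|\le1$ and some $C_1\ge1$. Here $\theta=\frac1p$ if $d=2$, and $\theta=\frac1p-\frac15$ if $d=3$.

We also use the local energy inequality. Let $U(t)$ be a ball or an annulus in $\R^d$ whose boundary moves inward with unit speed as $|t-t_0|$ increases. Then
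\begin{equation}\label{loc}
\|\pa u(t)\|_{L^2(U(t))}\le\|\pa u(t_0)\|_{L^2(U(t_0))}+\Big|\int_{t_0}^t\|\Box u(t')\|_{L^2(U(t')\cap D)}\,dt'\Big|.
\end{equation}
The boundary of $D$ does not contribute, since $\dt u$ vanishes there.

Section \ref{sec:prob} contains the probabilistic estimates. The good local theory is in Section \ref{sec:lwp}, and Theorem \ref{ES} is proved in Section \ref{sec:ES}. In Section \ref{sec:gwp} we prove the energy bound and Theorem \ref{main}.

\section{Probabilistic estimates}\label{sec:prob}

In this section we fix $T\ge1$, $\sigma<s$, $\eps\in(0,1]$, and $k\in\N$. Constants may depend on these parameters, on $s$, and on $C_0$.

For dyadic $N\ge2$, let $\cZ_N$ be the space of free waves
\[
\varphi(t,x)=\sum_{N\le\ld_n<2N}\big(\alpha_n\cos(\ld_nt)+\beta_n\sin(\ld_nt)\big)e_n(x).
\]
For $N=1$ the sum is over $\ld_n<2$. This is a finite-dimensional Hilbert space with the energy norm
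\[
\|\varphi\|_{\cZ_N}^2=\|\vec\varphi(t)\|_{\cH^1}^2=\sum_n\ld_n^2(\alpha_n^2+\beta_n^2).
\]
We give it a second norm,
\[
\|\varphi\|_{\infty,N}=\sup_{[0,T]\times D}\big(|\varphi|+N^{-1}|\dt\varphi|\big).
\]
For a linear functional $\ell$ on $\cZ_N$, the corresponding dual norms are denoted by $\|\ell\|_{\cZ_N^*}$ and $\|\ell\|_{1,N}$.

We have $z=\sum_Nz_N$ with $z_N\in\cZ_N$. By \eqref{coef}, $z_N$ is a centered Gaussian vector whose covariance is at most $\tau_N^2\,\mathrm{Id}$, where
\[
\tau_N=CN^{1-s-\frac d2}.
\]
Finally, let $\Ext$ be a linear extension operator that is bounded from $H^m(D)$ to $H^m(\R^d)$ for all $m$; see \cite{St}.

\begin{lemma}\label{basic}
Let $N\ge2$. Then $\dim\cZ_N\lesssim N^d$, and every $\varphi\in\cZ_N$ satisfies
\begin{gather}
N^{-1}\|\varphi\|_{\cZ_N}\lesssim\|\varphi\|_{\infty,N}\lesssim N^{\frac d2-1}\|\varphi\|_{\cZ_N},\label{norms}\\
\|\pa^\alpha\Ext\varphi\|_{L^\infty(\R^{1+d})}\lesssim_\alpha N^{|\alpha|+2}\|\varphi\|_{\cZ_N}.\label{deriv}
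\end{gather}
Moreover, if $y$ is a centered Gaussian vector in $\cZ_N$ with covariance at most $\tau_N^2\,\mathrm{Id}$, then
\begin{equation}\label{Esup}
\E\|y\|_{\infty,N}\lesssim N^{-s}(\log N)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
The Dirichlet heat kernel is dominated by the Euclidean one. Hence
\[
\sum_{\ld_n<2N}e_n(x)^2\le e^4\sum_ne^{-\ld_n^2/N^2}e_n(x)^2\lesssim N^d .
\]
This gives the bound on the dimension and, by the Cauchy--Schwarz inequality, the upper bound in \eqref{norms}. The lower bound follows from $\|\varphi\|_{\cZ_N}\le2N\|\varphi(0)\|_{L^2}+\|\dt\varphi(0)\|_{L^2}$. Elliptic regularity gives
\[
\|\dt^j\varphi(t)\|_{H^m(D)}\lesssim_{j,m}N^{j+m-1}\|\varphi\|_{\cZ_N},
\]
and \eqref{deriv} follows from the embedding $H^2(\R^d)\subset L^\infty(\R^d)$.

By \eqref{norms}, the Gaussian variables $y(t,x)$ and $N^{-1}\dt y(t,x)$ have variance $O(\tau_N^2N^{d-2})=O(N^{-2s})$. Take an $N^{-10}$-net of $[0,T]\times D$ with $O(N^{40})$ points. The expected maximum over the net is $O(N^{-s}(\log N)^{1/2})$. By \eqref{deriv}, replacing the supremum by this maximum costs $O(N^{-7}\|y\|_{\cZ_N})$. Since $\E\|y\|_{\cZ_N}\lesssim N^{1-s}$, we obtain \eqref{Esup}.
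\end{proof}

Set $h=N^{-1-\eps}$, and consider the closed cubes of the grid $h\Z^{1+d}$. Let $\cQ_N$ be the family of those at distance at most one from $[0,T]\times D$. Then $|\cQ_N|\lesssim N^8$. For $\cP\subset\cQ_N$, define
\[
L(\cP)=\operatorname{span}\big\{\varphi\mapsto\pa^\alpha\Ext\varphi(c_Q):\ Q\in\cP,\ |\alpha|\le k\big\}\subset\cZ_N^*,
\]
where $c_Q$ is the center of $Q$. Note that $\dim L(\cP)\lesssim|\cP|$.

The following proposition is the only place where randomness is used. It is uniform in $\cP$ and $\ell$, so both may depend on $\omega$.

\begin{proposition}[Decorrelation]\label{decor}
Almost surely, there is $N_0(\omega)$ with the following property. For all dyadic $N\ge N_0$, all $\cP\subset\cQ_N$, all $\ell\in\cZ_N^*$, and all $\ell'\in L(\cP)$,
\begin{equation}\label{dec}
|\ell(z_N)|\le N^{-\sigma}\Big(N^{1-\frac d2}(1+|\cP|)^{\frac12}\|\ell\|_{\cZ_N^*}+\|\ell-\ell'\|_{1,N}\Big).
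\end{equation}
In particular, $\|z_N\|_{\infty,N}\lesssim N^{-\sigma}$ for $N\ge N_0$.
\end{proposition}

\begin{proof}
Fix $N$ and $\cP$. Put $J=|\cP|$ and $r=N^{\frac d2-1}(1+J)^{-\frac12}$. For $y\in\cZ_N$, define
\[
\Phi(y)=\sup\big\{|\ell(y)|:\ \|\ell\|_{\cZ_N^*}\le r,\ \ \|\ell-\ell'\|_{1,N}\le1\text{ for some }\ell'\in L(\cP)\big\}.
\]
By homogeneity, \eqref{dec} holds for this $\cP$ as soon as $\Phi(z_N)\le N^{-\sigma}$.

Let $\Pi$ be the orthogonal projection of $\cZ_N$ whose kernel is the common kernel of the elements of $L(\cP)$. Its rank is $O(J)$. For $\ell'\in L(\cP)$ we have
\[
\ell(y)=\ell(\Pi y)+(\ell-\ell')\big((1-\Pi)y\big).
\]
Therefore
\[
\Phi(y)\le r\|\Pi y\|_{\cZ_N}+\|(1-\Pi)y\|_{\infty,N}.
\]
Now $\E\|\Pi z_N\|_{\cZ_N}\lesssim\tau_NJ^{1/2}$, and $(1-\Pi)z_N$ has covariance at most $\tau_N^2\,\mathrm{Id}$. By \eqref{Esup},
\[
\E\,\Phi(z_N)\lesssim N^{-s}(\log N)^{\frac12}.
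\]
Hence $\E\,\Phi(z_N)\le\frac12N^{-\sigma}$ for large $N$, uniformly in $\cP$.

The function $\Phi$ is $r$-Lipschitz on $\cZ_N$. Thus $\Phi(z_N)$ is an $r\tau_N$-Lipschitz function of a standard Gaussian vector, and $r\tau_N=CN^{-s}(1+J)^{-1/2}$. Gaussian concentration \cite{Led} yields
\[
P\big(\Phi(z_N)>N^{-\sigma}\big)\le\exp\big(-c(1+J)N^{2(s-\sigma)}\big).
\]
There are at most $(CN^8)^J$ families $\cP$ of cardinality $J$. Summing over $\cP$, we see that for large $N$ the estimate \eqref{dec} fails with probability at most $2\exp(-cN^{2(s-\sigma)})$. The Borel--Cantelli lemma proves the first claim.

For the second claim, take $\cP=\emptyset$ and note that $\|\ell\|_{\cZ_N^*}\lesssim N^{\frac d2-1}\|\ell\|_{1,N}$ by \eqref{norms}.
\end{proof}

Taking $\sigma>0$, we find in particular that $\sum_Nz_N$ converges uniformly on $[0,T]\times D$, almost surely.

\section{Deterministic local well-posedness}\label{sec:lwp}

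This section follows the scheme of \cite[Section 4]{Poc}. By a solution of \eqref{veq} on a compact interval $I$ we mean one with $\vec v\in C(I;\cH^1)$ and $v\in X(I)$. H\"older's inequality gives
\begin{equation}\label{Fdiff}
\|F(a)-F(b)\|_{L^1_IL^2}\lesssim\big(\|a\|_{X(I)}+\|b\|_{X(I)}\big)^{p-1}\|a-b\|_{X(I)}.
\end{equation}
If $z\in X(I)$, solutions are determined by their data. Indeed, one applies \eqref{StrX} and \eqref{Fdiff} on subintervals where all the $X$-norms are small. The same holds with a source term in $L^1_IL^2$.

\begin{proposition}[Good local well-posedness]\label{good}
For every $R>0$ there is $\tau=\tau(R)\in(0,1]$ with the following property. If $I=[t_0,t_0+\tau]$ and
\[
\|(v_0,v_1)\|_{\cH^1}+\|z\|_{L^\infty(I\times D)}\le R,
\]
then \eqref{veq} has a solution on $I$ with $\vec v(t_0)=(v_0,v_1)$.
\end{proposition}

We first prove a perturbation lemma, which does not rely on Theorem \ref{ES}.

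\begin{lemma}[Perturbation]\label{pert}
For every $B\ge0$ there are $\eps_0(B)>0$ and $C(B)$ such that the following holds. Let $I=[t_0,t_1]$ with $|I|\le1$, and let $y$ solve $\Box y+F(y+z')=0$ on $I$, with $\|y+z'\|_{X(I)}\le B$. Suppose that
\[
\eps_1:=\|(v_0,v_1)-\vec y(t_0)\|_{\cH^1}+\|z-z'\|_{X(I)}+\|g\|_{L^1_IL^2}\le\eps_0(B).
\]
Then $\Box v+F(v+z)=g$ has a solution on $I$ with $\vec v(t_0)=(v_0,v_1)$, and
\[
\|\vec v-\vec y\|_{L^\infty_I\cH^1}+\|v-y\|_{X(I)}\le C(B)\eps_1 .
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ be a small constant. Divide $I$ into $J\le1+(B/\eta)^p$ consecutive intervals $I_j$, with left endpoints $s_j$, such that $\|y+z'\|_{X(I_j)}\le\eta$. We solve for $V=v-y$ the equation
\[
\Box V=g-F\big(y+z'+V+(z-z')\big)+F(y+z').
\]
Suppose that $V$ has been constructed up to time $s_j$, and that
\[
\kappa_j:=\|\vec V(s_j)\|_{\cH^1}+\eps_1\le\eta.
\]
By \eqref{StrX} and \eqref{Fdiff}, if $\eta$ is small in terms of $D$ and $p$, the Duhamel map is a contraction on $\{\|V\|_{X(I_j)}\le2C_1\kappa_j\}$. Its fixed point also satisfies $\|\vec V\|_{L^\infty_{I_j}\cH^1}\le2C_1\kappa_j$. Hence $\kappa_{j+1}\le(2C_1+1)\kappa_j$. Since the first $\kappa_j$ is at most $2\eps_1$, the induction runs through all the intervals if $\eps_1\le\eta(2C_1+1)^{-J-1}$.
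\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
Suppose first that $(d,p)\ne(3,5)$, so that $\theta>0$. Let $v_{\rm lin}$ be the free wave with data $(v_0,v_1)$ at $t_0$. Then $\|z+v_{\rm lin}\|_{X(I)}\lesssim\tau^\theta R$. For small $\tau$, Lemma \ref{pert} with $y=z'=0$ solves the equation for $v-v_{\rm lin}$.

If $(d,p)=(3,5)$, let $y$ be the solution of the unperturbed equation with data $(v_0,v_1)$ at $t_0$. By Theorem \ref{ES}, $\|y\|_{X(I)}\le B$ for some $B=B(R)$. We also have $\|z\|_{X(I)}\lesssim\tau^{1/5}R$. For small $\tau$, Lemma \ref{pert} applies with $z'=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{forced}]
Let $R=\|\vec u(0)\|_{\cH^1}+\|g\|_{L^1L^2}$. The identity $\frac d{dt}E(\vec u)=\int_Dg\,\dt u\,dx$ bounds the energy in terms of $R$ for as long as the solution exists. Let $B$ be the bound of Theorem \ref{ES} at that energy. Divide $[0,1]$ into at most $1+R/\eps_0(B)$ intervals on which $\|g\|_{L^1L^2}\le\eps_0(B)$. On each of them in turn, apply Lemma \ref{pert} with $z=z'=0$, taking for $y$ the unforced solution with the same data as $u$ at the left endpoint.
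\end{proof}

\section{Uniform space-time bounds}\label{sec:ES}

In this section $d=3$ and $p=5$, and we prove Theorem \ref{ES}.

By Lemma \ref{pert}, it suffices to treat data in $C_c^\infty(D)$. The solution then satisfies $\dt^ju\in C(\R;H^{2-j}(D))$ for $j=0,1,2$. Indeed, the local theory at this regularity is elementary because $H^2\subset L^\infty$. The norm cannot blow up, since $\dt u$ solves the linearized equation, to which \eqref{Str} applies on intervals where $\|u\|_X$ is small, and since $\|\Delta u\|_{L^2}\le\|\dt^2u\|_{L^2}$. This regularity justifies the computations below.

Set
\[
e=\tfrac12|\pa u|^2+\tfrac16u^6,\qquad \bj=\dt u\,\nabla u,\qquad \Lambda=\tfrac12(\dt u)^2-\tfrac12|\nabla u|^2-\tfrac16u^6 .
\]
Then
\begin{equation}\label{cons}
\dt e=\Div\bj,\qquad \dt\bj_i=\Div(\pa_iu\,\nabla u)+\pa_i\Lambda .
\end{equation}
We have $|\bj|\le e$, and $\bj=0$ on $\pa D$. Hence the integral of $e$ over a ball or an annulus that shrinks with unit speed cannot increase, in either time direction.

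Let $\nu$ be the outer unit normal of $D$. Multiply the second identity in \eqref{cons} by a smooth vector field equal to $\nu$ on $\pa D$, and integrate. The boundary term is $\frac12(\pa_\nu u)^2$, and the other terms are $O(E)$. This gives the trace bound
\begin{equation}\label{trace}
\int_I\int_{\pa D}(\pa_\nu u)^2\,dS\,dt\lesssim E\qquad\text{for }|I|\le1 .
\end{equation}

On space-time we use the norm $\|(t,x)\|=\max(|t|,|x|)$, with closed balls $B(q,r)$. We fix a dyadic number
\begin{equation}\label{delta}
\delta\sim c_0E^{-16},
\end{equation}
where $c_0=c_0(D)$ is a small constant chosen in Lemma \ref{ranges}. In particular, $\delta<\frac1{10}$.

\begin{definition}
Let $q=(t_0,x_0)\in\R\times D$. A dyadic number $r\le\delta$ is \emph{good for $q$} if
\[
\int_{\delta r\le|x-x_0|\le5r}e(t_0,x)\,dx\le\delta^3\qquad\text{and}\qquad\dist(x_0,\pa D)\notin[\delta r,5r].
\]
Otherwise it is \emph{bad for $q$}.
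\end{definition}

The intervals $[\delta r,5r]$ overlap at most $O(\log\frac1\delta)$ times. Thus, for every $q$, the number of bad scales is at most an integer $n$ with
\begin{equation}\label{nbad}
n\lesssim E\delta^{-3}\log\tfrac1\delta\lesssim E^{50}.
\end{equation}

At a good scale, the potential energy is small on every time slice. Let
\[
\Sigma_r(t)=\{x:\ r\le\|(t,x)-q\|\le2r\}.
\]

\begin{lemma}\label{mor}
If $r$ is good for $q$, then $\int_{\Sigma_r(t)}u(t,x)^6\,dx\lesssim\delta E$ for all $t$.
\end{lemma}

\begin{proof}
We may assume that $q=(0,0)$, and that the time in question is $t_1\in[0,2r]$.

If $t_1<r/2$, then $\Sigma_r(t_1)=\{r\le|x|\le2r\}$. The energy there is at most the energy at time zero in $\{r/2\le|x|\le5r/2\}$, which is at most $\delta^3$.

Now let $t_1\ge r/2$, and put $\rho=\delta r$. In the same way, the energy at time $t_1$ in $\{t_1+\rho\le|x|\le2r\}$ is at most $\delta^3$. It remains to treat the ball $\{|x|\le t_1+\rho\}$. We write $\tau=t+\rho$, $\tau_1=t_1+\rho\sim r$, and $L=\dt+\frac x{|x|}\cdot\nabla$. We also write
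\[
\int_\Gamma f=\int_\rho^{\tau_1}\int_{|x|=\tau}f\,dS\,d\tau .
\]
The energy identity in the cone $\{|x|\le\tau\}$ gives
\begin{equation}\label{flux}
\int_\Gamma\tfrac12(Lu)^2+\tfrac16u^6\le\int_{|x|\le\tau_1}e(t_1)\,dx-\int_{|x|\le\rho}e(0)\,dx\le\int_{\rho\le|x|\le5r}e(0)\,dx\le\delta^3.
\end{equation}
Since $\int_\Gamma1\lesssim r^3$, H\"older's inequality yields
\begin{equation}\label{flux2}
\int_\Gamma|u\,Lu|\lesssim\delta^2r,\qquad\int_\Gamma u^2\lesssim\delta r^2 .
\end{equation}

From \eqref{cons} and the equation we obtain the dilation identity
\[
\dt\big(\tau e+x\cdot\bj+u\,\dt u\big)=\Div\big(\tau\bj+x\Lambda+(x\cdot\nabla u+u)\nabla u\big)-\tfrac13u^6 .
\]
Let
\[
G(\tau)=\int_{|x|\le\tau}\big(\tau e+x\cdot\bj+u\,\dt u\big)\,dx.
\]
Integrating the identity over the part of the cone inside $D$, and discarding the last term, we find
\begin{equation}\label{G}
G(\tau_1)\le G(\rho)+\int_\Gamma\big(\tau(Lu)^2+u\,Lu\big)+\frac12\int_\rho^{\tau_1}\int_{\pa D\cap\{|x|\le\tau\}}(x\cdot\nu)(\pa_\nu u)^2\,dS\,d\tau .
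\end{equation}
By H\"older's inequality, $|G(\rho)|\lesssim\rho E=\delta rE$. The integral over $\Gamma$ is $O(\delta r)$ by \eqref{flux} and \eqref{flux2}.

If $\dist(0,\pa D)>5r$, the last term in \eqref{G} is absent. Otherwise $\dist(0,\pa D)<\delta r$, because $r$ is good. Let $x_1\in\pa D$ be a point nearest to the origin. Since the boundary is smooth, $|(x-x_1)\cdot\nu(x)|\lesssim|x-x_1|^2$ for $x\in\pa D$. On the region of integration we therefore have
\[
|x\cdot\nu|\lesssim\delta r+r^2\lesssim\delta r.
\]
By \eqref{trace}, the last term is $O(\delta rE)$. We conclude that $G(\tau_1)\lesssim\delta rE$.

To bound $G$ from below, let $Y=\nabla u+xu/|x|^2$. Then
\[
x\cdot\bj+u\,\dt u=\dt u\,(x\cdot Y),\qquad|\nabla u|^2=|Y|^2-\Div\big(xu^2/|x|^2\big).
\]
As $|x|\le\tau$, it follows that
\[
G(\tau)\ge\frac\tau6\int_{|x|\le\tau}u^6\,dx-\frac12b(\tau),\qquad\text{where}\quad b(\tau)=\int_{|x|=\tau}u^2\,dS .
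\]
We have $b'(\tau)=2\int_{|x|=\tau}(u\,Lu+u^2/\tau)\,dS$. Comparing $b(\tau_1)$ with its average over $[\tau_1/2,\tau_1]$ and using \eqref{flux2}, we obtain $b(\tau_1)\lesssim\delta r$. The lemma follows.
\end{proof}

Let $m$ be the measure $u^8\,dx\,dt$ on $\R\times\R^3$. The next lemma says that a range of good scales carries bounded mass, however long the range is.

\begin{lemma}\label{ranges}
Let $c_0$ in \eqref{delta} be sufficiently small. Let $q\in\R\times D$ and $0<a<b\le\delta/2$. If all dyadic $r\in[a/4,2b]$ are good for $q$, then
\[
m\big(\{(t,x):\ a\le\|(t,x)-q\|\le b\}\big)\le4 .
\]
\end{lemma}

\begin{proof}
Let $q=(0,0)$ and $\mathcal A=\{a/2\le\|(t,x)\|\le2b\}$. This set is covered by the shells corresponding to dyadic $r\in[a/4,2b]$.

Fix $t$. Except for at most two dyadic values of $r$, the set $\Sigma_r(t)$ is either empty or equal to $\{r\le|x|\le2r\}$. Sobolev's inequality on annuli and Hardy's inequality give
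\[
\sum_r\|u(t)\|_{L^6(\Sigma_r(t))}^2\lesssim E+\int_{\R^3}\Big(|\nabla u|^2+\frac{u^2}{|x|^2}\Big)dx\lesssim E .
\]
Combining this with Lemma \ref{mor}, we get
\[
\|u\ind_{\mathcal A}\|_{L^\infty L^6}^6\lesssim(\delta E)^{2/3}E\lesssim c_0^{2/3}E^{-9}.
\]
Thus $\|u\ind_{\mathcal A}\|_{L^\infty L^6}\le c_1E^{-3/2}$, where $c_1\to0$ as $c_0\to0$.

The set $\{a\le\|(t,x)\|\le b\}$ is covered by the two regions
\[
\{-b\le t\le-\tfrac a2,\ |x|\le b-t\},\qquad\{0\le t\le\tfrac a2,\ \tfrac a2+t\le|x|\le2b-t\},
\]
and by their reflections in time. Let $K$ be one of these four regions. It is contained in $\mathcal A$, and its time slices shrink with unit speed away from its base. By \eqref{loc}, $u$ agrees on $K$ with the linear solution that has the same data at the time of the base and has the source $-u^5\ind_K$. Hence \eqref{Str} and H\"older's inequality give
\[
\|u\ind_K\|_{L^4L^{12}}\lesssim E^{\frac12}+\|u\ind_K\|_{L^5L^{10}}^5\le E^{\frac12}+c_1E^{-\frac32}\|u\ind_K\|_{L^4L^{12}}^4 .
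\]
The same inequality holds when $K$ is truncated at any time. For small $c_1$, a continuity argument gives $\|u\ind_K\|_{L^4L^{12}}\lesssim E^{1/2}$. Therefore
\[
m(K)\le\|u\ind_K\|_{L^\infty L^6}^4\|u\ind_K\|_{L^4L^{12}}^4\lesssim c_1^4E^{-4},
\]
and $m(K)\le1$ if $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ES}]
Let $C_2$ be an absolute constant such that every ball $B(q,64r)$ can be covered by $C_2$ balls of radius $r$. Let $r_0=\delta/8$, and let $S_0$ be any ball of radius $r_0$. With $n$ as in \eqref{nbad}, we claim that
\begin{equation}\label{claim}
m(S_0)\le8(2C_2)^n .
\end{equation}

Suppose not. We construct sets $S_0\supset S_1\supset\dots\supset S_{n+1}$, each $S_j$ being contained in a ball of dyadic radius $r_j$. Given $S_j$, let $r_{j+1}$ be the largest dyadic number such that
\begin{equation}\label{half}
m\big(S_j\cap B(q,32r_{j+1})\big)\le\tfrac12m(S_j)\qquad\text{for all }q .
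\end{equation}
This number exists because $u$ is bounded on $S_0$, and it satisfies $32r_{j+1}<r_j$. By maximality, some ball of radius $64r_{j+1}$ contains more than half of the mass of $S_j$. Hence there is a ball $B_{j+1}$ of radius $r_{j+1}$ such that $S_{j+1}:=S_j\cap B_{j+1}$ satisfies
\[
m(S_{j+1})\ge\frac{m(S_j)}{2C_2}.
\]
In particular, $m(S_j)>8$ for $j\le n$, and $m(S_{n+1})>0$.

Choose $q\in S_{n+1}\cap(\R\times D)$. For each $j\le n$ we have $S_j\subset B(q,2r_j)$. By \eqref{half}, the set
\[
\{32r_{j+1}\le\|(t,x)-q\|\le2r_j\}
\]
has mass greater than $4$. By Lemma \ref{ranges}, the interval $[8r_{j+1},4r_j]$ contains a scale that is bad for $q$. These $n+1$ intervals are disjoint, which contradicts the definition of $n$. This proves \eqref{claim}.

Covering $[0,1]\times D$ by $O(\delta^{-4})$ balls of radius $r_0$, we deduce that
\[
\|u\|_{L^8([0,1]\times D)}^8\le\exp(CE^{50}).
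\]
Divide $[0,1]$ into $O(1+E^4\|u\|_{L^8}^8)$ intervals $I$ on which $\|u\|_{L^8(I\times D)}\le cE^{-1/2}$, with $c$ small. By H\"older's inequality,
\[
\|u\|_{L^5_IL^{10}}^5\le\|u\|_{L^8(I\times D)}^2\|u\|_{L^4_IL^{12}}^3 .
\]
Thus \eqref{Str} and a continuity argument give $\|u\|_{L^4_IL^{12}}+\|u\|_{L^5_IL^{10}}\lesssim E^{1/2}$ on each interval. Summing over the intervals completes the proof.
\end{proof}

\section{Almost sure global existence and uniqueness}\label{sec:gwp}

We return to the full range \eqref{range} and assume that $s>s_*$.

\begin{proposition}[Probabilistic energy bound]\label{energy}
Let $T\ge1$. For almost every $\omega$ there is $C(\omega,T)$ such that every solution $v$ of \eqref{veq} on an interval $[0,T_1]\subset[0,T]$ satisfies
\[
\sup_{0\le t\le T_1}E(\vec v(t))\le C(\omega,T)\big(1+E(\vec v(0))\big).
\]
\end{proposition}

We first fix the parameters. Choose $\eps\in(0,1]$ such that $\sigma:=s_*+3\eps<s$, and choose an integer $k\ge2+6/\eps$. Fix $\omega$ for which Proposition \ref{decor} holds with these parameters. From now on, constants may depend on $\omega$ and $T$, but not on $v$, $t$, or $N$.

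To the frequency $N$ we associate the amplitude $A_N=N^{\frac4{3(p-1)}}$. It satisfies
\begin{equation}\label{AN}
A_N^{\frac{p-3}2}=N^{s_*},\qquad A_N^{\frac{p+3}4}=N^{1-s_*},\qquad A_N^{\frac{p-1}2}=N^{\frac23}.
\end{equation}
By Proposition \ref{decor}, on $[0,T]\times D$ and for all dyadic $N\ge1$,
\begin{equation}\label{zN}
|z_N|\lesssim A_N^{-\frac{p-3}2},\qquad|\dt z_N|\lesssim A_N^{\frac{p+3}4}.
\end{equation}

Let $\chi:\R\to[0,1]$ be smooth, with $\chi(y)=0$ for $|y|\le2$ and $\chi(y)=1$ for $|y|\ge4$. Given a solution $v$, we set
\[
u=v+z,\qquad\chi_N=\chi(v/A_N),\qquad w=v+\sum_N\chi_Nz_N .
\]
Thus $w$ retains a frequency of $z$ only at points where $v$ is large compared with the associated amplitude. At each point the sum is finite. We have
\[
\dt w=(1+\beta)\dt v+\sum_N\chi_N\dt z_N,\qquad\text{where}\quad\beta=\sum_NA_N^{-1}\chi'(v/A_N)z_N .
\]
Summing geometric series with the help of \eqref{zN}, we obtain
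\begin{equation}\label{wb}
|w-v|\lesssim1,\quad|u-w|\lesssim\jb v^{-\frac{p-3}2},\quad|\beta|\lesssim\jb v^{-\frac{p-1}2},\quad\sum_N\chi_N|\dt z_N|\lesssim\jb v^{\frac{p+3}4}.
\end{equation}
Since $\frac{p+3}4\le\frac{p+1}2$, it follows that
\begin{equation}\label{wb2}
|F(u)-F(w)|+|\beta F(w)|\lesssim\jb v^{\frac{p+1}2},\qquad|\dt w|\lesssim|\dt v|+\jb v^{\frac{p+1}2}.
\end{equation}
Finally, define
\[
\cE(t)=1+\sup_{0\le t'\le t}E(\vec v(t')),\qquad R_N(t)=\int_0^t\int_D\chi_NF(w)\,\dt z_N\,dx\,dt' .
\]

\begin{lemma}\label{key}
There is $N_1$, independent of $v$, such that $|R_N(t)|\lesssim N^{-\eps}\cE(t)$ for all $N\ge N_1$ and all $t\in[0,T_1]$.
\end{lemma}

Before proving the lemma, we show that it implies the energy bound.

\begin{proof}[Proof of Proposition \ref{energy}]
Consider the modified energy
\[
\widetilde E(t)=1+\frac12\|\vec v(t)\|_{\cH^1}^2+\frac1{p+1}\int_D|w(t)|^{p+1}\,dx .
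\]
By \eqref{wb}, it is comparable to $1+E(\vec v(t))$. Since $v\in X([0,T_1])$, both $F(u)$ and $\jb v^p$ belong to $L^1L^2$. Hence the energy identity for the linear equation applies to $v$, and $F(w)\dt w$ is integrable by \eqref{wb2}. For almost every $x$, the function $t\mapsto v(t,x)$ is absolutely continuous, so the chain rule and Fubini's theorem give
\[
\widetilde E(t)-\widetilde E(0)=\int_0^t\int_D\big(F(w)-F(u)+\beta F(w)\big)\dt v\,dx\,dt'+\sum_NR_N(t).
\]
The series converges absolutely by \eqref{wb}.

By \eqref{wb2}, the first term on the right is $O(\int_0^t\cE\,dt')$. We also have the trivial bound $|R_N(t)|\lesssim N\int_0^t\cE\,dt'$. We use it for $N<N_2$, and we use Lemma \ref{key} for $N\ge N_2$, where $N_2\ge N_1$. This yields
\[
\cE(t)\le C\cE(0)+CN_2\int_0^t\cE(t')\,dt'+CN_2^{-\eps}\cE(t).
\]
Fix $N_2$ so that $CN_2^{-\eps}\le\frac12$. Gronwall's inequality completes the proof.
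\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $t$ and a large $N\ge N_0$. We abbreviate $A=A_N$ and $\cE=\cE(t)$, and we recall that $h=N^{-1-\eps}$. By \eqref{AN},
\begin{equation}\label{hA}
hA^{\frac{p-1}2}\le N^{-\frac13}.
\end{equation}
Define linear functionals on $\cZ_N$ by
\[
\ell(\varphi)=\int_0^t\!\int_DF(w)\,\dt\varphi\,dx\,dt',\qquad\ell_{\rm lo}(\varphi)=\int_0^t\!\int_D(1-\chi_N)F(w)\,\dt\varphi\,dx\,dt' .
\]
Then $R_N(t)=\ell(z_N)-\ell_{\rm lo}(z_N)$. We shall apply Proposition \ref{decor} to $\ell$.

\medskip\noindent
{\bf Step 1} (The total radiation). Since $\varphi$ is a free wave,
\[
\frac d{dt}\langle\vec v,\vec\varphi\rangle_{\cH^1}=-\int_DF(u)\,\dt\varphi\,dx.
\]
Moreover, $\|F(u)-F(w)\|_{L^1L^2}\lesssim\cE^{1/2}$ by \eqref{wb2}. Hence
\begin{equation}\label{s1}
\|\ell\|_{\cZ_N^*}\lesssim\cE^{\frac12}.
\end{equation}

\noindent
{\bf Step 2} (Low amplitudes). Let $H=(1-\chi_N)F(w)$. This function vanishes where $|v|\ge4A$, and $\|H\|_{L^\infty L^1}\lesssim\cE$. By \eqref{wb2},
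\[
|\dt H|\lesssim\ind_{\{|v|\le4A\}}\jb v^{p-1}\big(|\dt v|+\jb v^{\frac{p+1}2}\big)\lesssim A^{\frac{p-3}2}\big(|\dt v|^2+\jb v^{p+1}\big).
\]
Integrating by parts in time, we obtain
\begin{equation}\label{s2}
\|\ell_{\rm lo}\|_{1,N}\lesssim A^{\frac{p-3}2}\cE=N^{s_*}\cE .
\end{equation}

\noindent
{\bf Step 3} (A set of small perimeter). Let $t_h=h\lfloor t/h\rfloor$, and define on $\R^{1+d}$ the function
\[
\gamma=\ind_{[0,t_h]\times\R^d}\cdot\min\big(1,\,(2|v|/A-1)_+\big).
\]
For times in $[0,t_h]$, it equals $0$ where $|v|\le A/2$ and equals $1$ where $|v|\ge A$. On each time slice, the set $\{|v|>A/2\}$ has measure $O(A^{-p-1}\cE)$. Taking into account the jumps at the times $0$ and $t_h$, the total variation of $\gamma$ is therefore at most a constant times
\[
A^{-1}\cE^{\frac12}\big(A^{-p-1}\cE\big)^{\frac12}+A^{-p-1}\cE\lesssim A^{-\frac{p+3}2}\cE .
\]
Let $\gamma_Q$ be the average of $\gamma$ over the grid cube $Q$, and call two cubes adjacent if they share a face. The $L^1$-distance between $\gamma$ and its translate by $h$ along an axis is at most $h$ times the total variation. Hence
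\[
\sum_{Q,Q'\text{ adjacent}}|\gamma_Q-\gamma_{Q'}|\lesssim J_0:=h^{-d}A^{-\frac{p+3}2}\cE .
\]
Averaging over $\kappa\in(0,\frac12)$, we find a value of $\kappa$ for which $O(J_0)$ adjacent pairs satisfy $\gamma_Q>\kappa\ge\gamma_{Q'}$. Let $\cS_1=\{Q:\gamma_Q>\kappa\}$.

For a cube $Q$ with time interval $I_Q$ and spatial center $x_Q$, set
\[
Q^*=I_Q\times\{|x-x_Q|\le2h\}\supset Q.
\]
Let $\cS_2$ be the family of grid cubes $Q\subset[0,t_h]\times\R^d$ such that
\[
\iint_{Q^*}|\pa v|^2>h^{d-1}A^2 .
\]
The sets $Q^*$ have bounded overlap. Thus, by \eqref{hA},
\[
|\cS_2|\lesssim h^{1-d}A^{-2}\cE\le J_0.
\]
Let $\cS=\cS_1\cup\cS_2$, and let $S$ be the union of the cubes in $\cS$. We have shown that there are $O(J_0)$ adjacent pairs with $Q\in\cS$ and $Q'\notin\cS$. We split
\[
\ell-\ell_{\rm lo}=\ell_{\rm in}+\ell_{\rm out},
\]
by restricting the integral of $\chi_NF(w)\dt\varphi$ to $S$ and to its complement, respectively.

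\medskip\noindent
{\bf Step 4} (Outside $S$). Let $\psi=(|v|-A)_+$. We claim that every grid cube $Q\subset[0,t_h]\times\R^d$ with $Q\notin\cS$ satisfies
\begin{equation}\label{cube}
\iint_Q\psi^{p-1}\lesssim h^2A^{p-3}\iint_Q|\pa v|^2 .
\end{equation}
Since $\gamma_Q\le\frac12$, the function $\psi$ vanishes on at least half of $Q$. The Sobolev--Poincar\'e inequality in $\R^{1+d}$ then gives, for $2\le q\le\frac{2(d+1)}{d-1}$,
\begin{equation}\label{SP}
\Big(\frac1{|Q|}\iint_Q\psi^q\Big)^{\frac2q}\lesssim\frac{h^2}{|Q|}\iint_Q|\pa v|^2\le A^2 .
\end{equation}
The last inequality holds because $Q\notin\cS_2$. If $d=3$, we may take $q=p-1\in(2,4]$, and \eqref{cube} follows.

If $d=2$, we use the equation inside $Q^*$. We have $|v|\le A$ on a fixed proportion of $Q^*$. By Poincar\'e's inequality on $Q^*$ and the condition $Q\notin\cS_2$,
\[
\iint_{Q^*}\big(|\pa v|^2+h^{-2}v^2\big)\lesssim hA^2.
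\]
Choose $t_0\in I_Q$ at which the spatial integral is $O(A^2)$. For $\tau\in I_Q$, set
\[
U(\tau)=\{|x-x_Q|\le2h-|\tau-t_0|\},\qquad Y(\tau)=\|\pa v(\tau)\|_{L^2(U(\tau))}+h^{-1}\|v(\tau)\|_{L^2(U(\tau))}.
\]
The disc $U(\tau)$ has radius between $h$ and $2h$, so it contains the spatial section of $Q$. Since $|F(u)|\lesssim\jb v^p$, Sobolev's inequality on this disc gives
\[
\|F(u(\tau))\|_{L^2(U(\tau))}\lesssim h\,(1+Y(\tau))^p.
\]
Let $Y^*(\tau)$ be the supremum of $Y$ between $t_0$ and $\tau$. We estimate $\pa v$ by \eqref{loc}, and we estimate $v$ by integrating $\dt v$ in time. This gives
\[
Y^*(\tau)\lesssim A+h^2\big(1+Y^*(\tau)\big)^p .
\]
By \eqref{hA}, $h^2A^{p-1}\le N^{-2/3}$. For large $N$, a continuity argument shows that $Y\lesssim A$ on $I_Q$. The Gagliardo--Nirenberg inequality on each spatial section of $Q$ now yields
\[
\iint_Q\psi^{p-1}\lesssim\Big(\sup_{I_Q}Y\Big)^{p-3}\iint_Q\psi^2\lesssim A^{p-3}\iint_Q\psi^2 .
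\]
Together with \eqref{SP} for $q=2$, this proves \eqref{cube} when $d=2$.

On the support of $\chi_N$ we have $|v|\ge2A$, so that $\chi_N|F(w)|\lesssim\psi^p$. We sum \eqref{cube} over $Q$ and apply the Cauchy--Schwarz inequality, using $\iint\psi^{p+1}\lesssim\cE$. The remaining time interval $[t_h,t]$ contributes $O(h\cE)$. We obtain
\[
\iint_{([0,t]\times D)\setminus S}\chi_N|F(w)|\lesssim\big(h^2A^{p-3}\cE\big)^{\frac12}\cE^{\frac12}+h\cE\lesssim hA^{\frac{p-3}2}\cE .
\]
Since $Nh\le1$, it follows that
\begin{equation}\label{s4}
\|\ell_{\rm out}\|_{1,N}\lesssim N^{s_*}\cE .
\end{equation}

\noindent
{\bf Step 5} (Inside $S$). We now move the source from $S$ to a neighborhood of its boundary. Let $F_S=\ind_S\chi_NF(w)$, and let $W$ be the solution of $\Box W=F_S$ that vanishes for negative times. Since $L^{(p+1)/p}(D)\subset H^{-1}(D)$, we have
\[
\|W\|_{L^\infty(\R;L^2)}\lesssim\|F_S\|_{L^1H^{-1}}\lesssim\cE.
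\]
If $\zeta$ is smooth on $\R\times\overline D$, vanishes on $\R\times\pa D$, and has compact support in time, then an expansion in eigenfunctions gives
\begin{equation}\label{weak}
\iint_{\R\times D}F_S\,\zeta=\iint_{\R\times D}W\,\Box\zeta .
\end{equation}

Let $S^+$ be the union of the grid cubes that meet $S$. Let $\eta$ be the convolution of $\ind_{S^+}$ with a mollifier supported in a ball of radius $h/2$. Then $\eta=1$ on $S$, and $|\pa^\alpha\eta|\lesssim h^{-|\alpha|}$. Let $\cP$ be the family of grid cubes that meet the support of $\pa\eta$. Each of them lies within distance $O(h)$ of an adjacent pair with $Q\in\cS$ and $Q'\notin\cS$. Hence
\[
|\cP|\lesssim J_0,
\]
and $\cP\subset\cQ_N$ for large $N$.

Apply \eqref{weak} with $\zeta=\eta\,\dt\varphi$. Since $\Box\dt\varphi=0$,
\[
\ell_{\rm in}(\varphi)=\iint_{\R\times D}W\big(\Box\eta\,\dt\varphi+2\dt\eta\,\dt^2\varphi-2\nabla\eta\cdot\nabla\dt\varphi\big).
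\]
The integrand is supported in the cubes of $\cP$. On each $Q\in\cP$, replace $\varphi$ by the Taylor polynomial of degree $k$ of $\Ext\varphi$ at $c_Q$. This defines a functional $\ell'\in L(\cP)$. By \eqref{deriv} and \eqref{norms},
\[
|\ell_{\rm in}(\varphi)-\ell'(\varphi)|\lesssim\cE\,h^{k-2}N^{k+3}\|\varphi\|_{\cZ_N}\lesssim\cE\,N^{6-\eps(k-2)}\|\varphi\|_{\infty,N}.
\]
By the choice of $k$,
\begin{equation}\label{s5}
\|\ell_{\rm in}-\ell'\|_{1,N}\lesssim\cE .
\end{equation}

\noindent
{\bf Step 6} (Conclusion). By \eqref{s2}, \eqref{s4}, and \eqref{s5},
\[
\|\ell-\ell'\|_{1,N}\lesssim N^{s_*}\cE.
\]
By \eqref{AN}, we have $J_0=N^{d(1+\eps)-2+2s_*}\cE\ge1$. Hence \eqref{s1} gives
\[
N^{1-\frac d2}(1+|\cP|)^{\frac12}\|\ell\|_{\cZ_N^*}\lesssim N^{s_*+\frac{d\eps}2}\cE .
\]
Since $\sigma=s_*+3\eps$ and $d\le3$, Proposition \ref{decor} yields $|\ell(z_N)|\lesssim N^{-\eps}\cE$. Finally,
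\[
|\ell_{\rm lo}(z_N)|\le\|\ell_{\rm lo}\|_{1,N}\|z_N\|_{\infty,N}\lesssim N^{s_*-\sigma}\cE\le N^{-\eps}\cE.
\]
As $R_N(t)=\ell(z_N)-\ell_{\rm lo}(z_N)$, the lemma is proved.
\end{proof}

We can now combine the energy bound with the good local theory.

\begin{proof}[Proof of Theorem \ref{main}]
The law of $z$ is invariant under time reversal, so it suffices to consider $t\ge0$. Let $\Omega_0$ be the set of $\omega$ such that, for every $T\in\N$, the series $\sum_Nz_N$ converges uniformly on $[0,T]\times D$ and Proposition \ref{energy} holds. This set has probability one, and it does not depend on $(v_0,v_1)$.

Fix $\omega\in\Omega_0$, $(v_0,v_1)\in\cH^1$, and $T\in\N$. By Proposition \ref{energy}, there is $R$ such that any solution of \eqref{veq} with these data, on any interval $[0,T_1]\subset[0,T]$, satisfies
\[
\sup_{0\le t\le T_1}\|\vec v(t)\|_{\cH^1}+\|z\|_{L^\infty([0,T+1]\times D)}\le R .
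\]
We may therefore apply Proposition \ref{good} repeatedly, with the fixed step $\tau(R)$, until we reach time $T$. Since $T$ is arbitrary, the solution is global. Uniqueness was shown in Section \ref{sec:lwp}. This proves (i), and (ii) is Proposition \ref{energy}.

For (iii), note that $\|v+z\|_{X([0,T])}$ is finite and that $\sum_{N'<N}z_{N'}\to z$ in $X([0,T])$. Both claims follow by applying Lemma \ref{pert} on successive unit intervals, with $v$ as the reference solution.
\end{proof}

\end{document}
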